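\documentclass[a4paper,11pt]{article}
\usepackage{amssymb, amsfonts, amsmath, amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{notation}{Notation}[section]

\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}

\title{An elementary proof of the uniqueness of high-frequency ground states for Sobolev critical scalar field equations with combined powers in three and four dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Akahori and Murata \cite{AM} proved that the ground state of a Sobolev critical scalar field equation with two focusing powers is unique at large frequencies in dimensions three and four. We give a short proof of their theorem which applies to all positive radial $H^{1}$-solutions. Two solutions are compared through the Pohozaev identity, after the tail of one has been replaced by a multiple of the tail of the other (Proposition \ref{prop:comparison}). No linearized operator, resolvent estimate or fixed-point argument is needed.
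\end{abstract}

\tableofcontents

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Introduction}

This paper is concerned with the equation
\begin{equation}\label{eq:main}
-\Delta u+\omega u-|u|^{p-1}u-|u|^{\frac{4}{d-2}}u=0
\quad \mbox{in $\R^{d}$},
\end{equation}
where $\omega>0$ and, throughout the paper,
\begin{equation}\label{eq:range}
d=3,4, \qquad \frac{4}{d-2}-1<p<\frac{d+2}{d-2}.
\end{equation}
Its solutions are the profiles of standing waves for the Schr\"odinger and Klein--Gordon equations with the same nonlinearity, and uniqueness enters the description of the dynamics near these waves (see \cite{AIIKN}). Akahori and Murata \cite{AM} showed that the ground state of \eqref{eq:main} is unique when $\omega$ is large. Our purpose is to give an elementary proof of this theorem.

Ground states are defined by means of two functionals.

\begin{notation}
Put $2^{*}:=\frac{2d}{d-2}$ and, for $u\in H^{1}(\R^{d})$,
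\begin{align*}
\mathcal{S}_{\omega}(u)
&:=\frac12\|\nabla u\|_{L^{2}}^{2}+\frac{\omega}{2}\|u\|_{L^{2}}^{2}
-\frac{1}{p+1}\|u\|_{L^{p+1}}^{p+1}-\frac{1}{2^{*}}\|u\|_{L^{2^{*}}}^{2^{*}},
\\[4pt]
\mathcal{N}_{\omega}(u)
&:=\|\nabla u\|_{L^{2}}^{2}+\omega\|u\|_{L^{2}}^{2}
-\|u\|_{L^{p+1}}^{p+1}-\|u\|_{L^{2^{*}}}^{2^{*}}.
\end{align*}
\end{notation}

\begin{definition}\label{def:solution}
\begin{enumerate}
\item A ground state of \eqref{eq:main} is a minimizer of $\mathcal{S}_{\omega}$ on the set $\{u\in H^{1}(\R^{d})\setminus\{0\}\colon \mathcal{N}_{\omega}(u)=0\}$.
\item A positive radial solution is a solution in $C^{2}(\R^{d})\cap H^{1}(\R^{d})$ which is positive and depends only on $r=|x|$.
\end{enumerate}
\end{definition}

We need only one fact about ground states. It is a standard consequence of the Lagrange multiplier rule and elliptic regularity (for the regularity, see \cite[Proposition 1.2]{AIIKN}).

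\begin{proposition}\label{prop:known}
Every ground state of \eqref{eq:main} belongs to $C^{2}(\R^{d})$ and solves \eqref{eq:main}.
\end{proposition}

\begin{remark}
Under \eqref{eq:range}, ground states exist for all $\omega>0$, and they are positive and radial up to a translation and a constant phase (see \cite{AIIKN, AM}). The proof below does not rely on these facts.
\end{remark}

The result to be proved is the following. Its last assertion is \cite[Theorem 1.1]{AM}.

\begin{theorem}\label{thm:main}
Let either $d=3$ and $3<p<5$, or $d=4$ and $1<p<3$. There is $\omega_{*}>0$ such that \eqref{eq:main} has at most one positive radial solution whenever $\omega>\omega_{*}$. In particular, the positive radial ground state is unique for $\omega>\omega_{*}$.
\end{theorem}

\begin{remark}
\begin{enumerate}
\item
For $\frac{4}{d-2}\le p<\frac{d+2}{d-2}$, uniqueness at every frequency follows from a criterion of Pucci and Serrin \cite{PS} (see \cite[Appendix C]{AIIKN}).

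\item
The proof in \cite{AM} extends the three-dimensional argument of Coles and Gustafson \cite{CG}. It constructs a branch of solutions by a contraction, using resolvent estimates for the operator linearized at the Aubin--Talenti function, and then shows that every ground state lies on this branch.

\item
For $d=3$ and $3<p<5$, Song and Zou \cite[Theorem 1.2]{SZ2} have recently obtained uniqueness and nondegeneracy at every frequency, which is more than we prove in that dimension. Their argument (Sections 2--4 of \cite{SZ2}) combines a global parametrization of the solutions, supersolutions of the linearized equation, and asymptotics for large central values.

\item
For $d\ge 5$, ground states at large frequencies are treated in \cite{AIIKN}, and all positive solutions at all frequencies in \cite{LLSZ}.
\end{enumerate}
\end{remark}

The idea of the proof is as follows. By the Pohozaev identity, the ratio $\|u\|_{L^{p+1}}^{p+1}/\|u\|_{L^{2}}^{2}$ is the same for all solutions of \eqref{eq:main}. For large $\omega$, each positive radial solution is close to a rescaling of the Aubin--Talenti function $W$. Concentrating it by a further factor $\lambda>1$ should multiply the numerator by about $\lambda^{-\gamma}$, where $\gamma=d-\frac{(d-2)(p+1)}{2}$. The denominator is carried by the tail, because $W\notin L^{2}(\R^{d})$, and should be multiplied by about $\lambda^{-(d-2)}$. The lower bound on $p$ says exactly that $\gamma<d-2$, so the ratio would increase. Proposition \ref{prop:comparison} turns this into a proof without any asymptotic description of the tails.

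Convergence to $W$ was already combined with the Pohozaev identity in \cite{AIIKN}, where $W\in L^{2}(\R^{d})$ is needed. Comparing the Pohozaev functions of two solutions by means of their quotient is a device from the theory of equations with a single nonlinear power; see Yanagida \cite{Y}, Kawano, Yanagida and Yotsutani \cite{KYY}, and Shioji and Watanabe \cite{SW}. What we add is the version of that device in Section \ref{sec:comparison}, and an estimate in Section \ref{sec:uniqueness} which treats all $\lambda>1$ at once.

Theorem \ref{thm:main} is proved in Section \ref{sec:uniqueness}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Preliminaries}\label{sec:prelim}

We first list our notation, together with some identities.

\begin{enumerate}
\item
Put
\[
a:=\frac{d-2}{2},\qquad \gamma:=d-a(p+1)=2-a(p-1).
\]
The assumption \eqref{eq:range} gives
\begin{equation}\label{eq:exponents}
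0<\gamma<2a\le 2,\qquad 4a\le d<2a(p+1).
\end{equation}

\item
Radial functions are regarded as functions of $r\ge0$, and $d\mu:=r^{d-1}dr$.

\item
For $s,t\ge 0$ we consider the equation
\begin{equation}\label{eq:ode}
u''+\frac{d-1}{r}u'+f(u)=0,\quad u'(0)=0,
\qquad f(y):=-sy+ty^{p}+y^{2^{*}-1}.
\end{equation}
For positive radial functions, \eqref{eq:main} is the case $(s,t)=(\omega,1)$. Let $F(y):=\int_{0}^{y}f$. Then
\begin{equation}\label{eq:superquadratic}
yf(y)>2F(y)\quad\mbox{for $y>0$},
\end{equation}
so that $F(y)/y^{2}$ is increasing. We also put
\[
h(y):=d\,F(y)-ayf(y)=by^{p+1}-sy^{2},\qquad b:=\frac{\gamma t}{p+1}.
\]
Note that $b\le t$.

\item
For $\lambda>0$, let $(T_{\lambda}u)(r):=\lambda^{a}u(\lambda r)$. If $u$ solves \eqref{eq:ode} with parameters $(s,t)$, then $T_{\lambda}u$ solves it with parameters $(\lambda^{2}s,\lambda^{\gamma}t)$. Moreover,
\begin{equation}\label{eq:scaling}
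\int_{0}^{R/\lambda}(T_{\lambda}u)^{2}d\mu=\lambda^{-2}\int_{0}^{R}u^{2}d\mu,
\qquad
\int_{0}^{R/\lambda}(T_{\lambda}u)^{p+1}d\mu=\lambda^{-\gamma}\int_{0}^{R}u^{p+1}d\mu .
\end{equation}

\item
For a positive solution $u$ of \eqref{eq:ode}, define the decay rate and the Pohozaev function by
\[
\theta_{u}:=-\frac{ru'}{u},\qquad
P_{u}:=r^{d}\Big\{\frac12 (u')^{2}+F(u)\Big\}+ar^{d-1}uu'.
\]
They are related by
\begin{equation}\label{eq:P-theta}
P_{u}=\frac12 r^{d-2}u^{2}\Big\{(\theta_{u}-a)^{2}-a^{2}+2r^{2}\frac{F(u)}{u^{2}}\Big\}.
\end{equation}
Differentiating and using \eqref{eq:ode}, we get
\begin{align}
\label{eq:P-prime}
P_{u}'&=r^{d-1}h(u),
\\[4pt]
\label{eq:theta-prime}
r\theta_{u}'&=\theta_{u}^{2}-2a\theta_{u}+r^{2}\frac{f(u)}{u}
=\frac{2P_{u}}{r^{d-2}u^{2}}+r^{2}\,\frac{uf(u)-2F(u)}{u^{2}}.
\end{align}

\item
The Aubin--Talenti function $W(r):=\big(1+\frac{r^{2}}{d(d-2)}\big)^{-a}$ solves \eqref{eq:ode} with $s=t=0$. Its decay rate
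\[
\theta_{W}(r)=\frac{2a\,r^{2}}{d(d-2)+r^{2}}
\]
increases strictly to $2a$ as $r\to\infty$. By \eqref{eq:exponents},
\begin{equation}\label{eq:W}
\int_{0}^{\infty}W^{2}d\mu=\infty,\qquad \int_{0}^{\infty}W^{p+1}d\mu<\infty.
\end{equation}
\end{enumerate}

We close the section with two known lemmas, whose short proofs we include. For the first, see \cite[Section 2]{SZ1} and \cite[Proposition 2.2 and Lemma 2.6]{LLSZ}. The second is the Lipschitz dependence of solutions on parameters.

\begin{lemma}\label{lem:pohozaev}
Let $s,t>0$, and let $u$ be a positive radial solution of \eqref{eq:ode}. Then $u$ is decreasing, $\theta_{u}$ is increasing, and
\begin{equation}\label{eq:pohozaev}
\int_{0}^{\infty}h(u)\,d\mu=0,\qquad s<t\,u(0)^{p-1}.
\end{equation}
In particular,
\begin{equation}\label{eq:decay}
u(r)\le u(r_{0})\Big(\frac{r_{0}}{r}\Big)^{\theta_{u}(r_{0})}
\quad\mbox{for $r\ge r_{0}>0$}.
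\end{equation}
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:pohozaev}]
Put $E:=\frac12(u')^{2}+F(u)$. Since $u\in H^{1}(\R^{d})$, the functions $E$, $uu'$ and $h(u)$ are $\mu$-integrable. As $E'=-\frac{d-1}{r}(u')^{2}\le0$, integrability forces $E\ge0$. At a zero of $u'$ we therefore have $uf(u)>2F(u)\ge0$, and hence $u''<0$. It follows that $u'<0$ on $(0,\infty)$.

By \eqref{eq:P-prime}, $P_{u}(r)\to\int_{0}^{\infty}h(u)\,d\mu$ as $r\to\infty$. This limit is zero, because $\int_{1}^{\infty}|P_{u}|\,\frac{dr}{r}<\infty$. Since $u$ is strictly decreasing, $h(u)=u^{2}(bu^{p-1}-s)$ must then change sign exactly once, from positive to negative. In particular $s<b\,u(0)^{p-1}$, and \eqref{eq:pohozaev} is proved.

The function $P_{u}$ thus increases from $0$ and then decreases to $0$, so $P_{u}>0$ on $(0,\infty)$. Now \eqref{eq:theta-prime} and \eqref{eq:superquadratic} give $\theta_{u}'>0$. Integrating $-ru'/u\ge\theta_{u}(r_{0})$, we obtain \eqref{eq:decay}.
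\end{proof}

\begin{lemma}\label{lem:lipschitz}
For $i=1,2$, let $u_{i}$ solve \eqref{eq:ode} with parameters $(s_{i},t_{i})\in[0,1]^{2}$, and assume $0<u_{i}\le u_{i}(0)=1$. Then, for every $R>0$,
\[
|u_{1}-u_{2}|+|u_{1}'-u_{2}'|\le C_{R}\big(|s_{1}-s_{2}|+|t_{1}-t_{2}|\big)
\quad\mbox{on $[0,R]$},
\]
where $C_{R}$ depends only on $d$, $p$ and $R$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:lipschitz}]
Let $z$ be the left-hand side, and let $f_{i}$ be the nonlinearity with parameters $(s_{i},t_{i})$. On $[0,1]$, $f_{i}$ is Lipschitz with constant $p+2^{*}$, and $|f_{1}-f_{2}|\le|s_{1}-s_{2}|+|t_{1}-t_{2}|$. From
\[
u_{i}(r)=1+\int_{0}^{r}u_{i}'(\rho)\,d\rho,\qquad
u_{i}'(r)=-\int_{0}^{r}\Big(\frac{\rho}{r}\Big)^{d-1}f_{i}(u_{i}(\rho))\,d\rho
\]
we get $z(r)\le R(|s_{1}-s_{2}|+|t_{1}-t_{2}|)+(p+2^{*})\int_{0}^{r}z(\rho)\,d\rho$ for $r\le R$. Gronwall's inequality gives the claim.
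\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{A comparison inequality for two solutions}\label{sec:comparison}

This section contains the main tool. It says that the identity $\int_{0}^{\infty}h(u)\,d\mu=0$ survives as an inequality when the tail of $u$ is replaced by a multiple of the tail of another solution.

\begin{proposition}\label{prop:comparison}
Let $u$ and $v$ be positive radial solutions of \eqref{eq:ode} with the same parameters $s,t>0$. Let $R>0$ and $0<k\le1$, and assume that
\begin{equation}\label{eq:hypotheses}
u(R)\le k\,v(R),\qquad \theta_{u}(R)\ge a,\qquad \int_{R}^{\infty}vh'(v)\,d\mu\le0 .
\end{equation}
Then
\begin{equation}\label{eq:comparison}
\int_{0}^{R}h(u)\,d\mu+\int_{R}^{\infty}h(kv)\,d\mu\le0 .
\end{equation}
\end{proposition}

\begin{remark}
For a single nonlinear power, one works with a function of the form $P_{u}-(u/v)^{2}P_{v}$ (see \cite{KYY,SW}). The function $J$ below is a modification of it, chosen so that $J'$ is a multiple of $(u/v)'$ although $h$ contains two powers.
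\end{remark}

\begin{proof}[Proof of Proposition \ref{prop:comparison}]
For $r\ge R$ and $\kappa>0$, put
\[
j(r,\kappa):=\int_{0}^{r}h(u)\,d\mu+\int_{r}^{\infty}h(\kappa v)\,d\mu,
\qquad w:=\frac{u}{v},\qquad J(r):=j(r,w(r)).
\]
Since $\partial_{r}j=r^{d-1}\{h(u)-h(\kappa v)\}$ vanishes at $\kappa=w(r)$, we have
\begin{equation}\label{eq:J-prime}
J'(r)=w'(r)\,\partial_{\kappa}j(r,w(r)).
\end{equation}

\noindent
{\bf Step 1.}~The function $vh'(v)=v^{2}\{(p+1)bv^{p-1}-2s\}$ changes sign at most once, from positive to negative. Hence the last inequality in \eqref{eq:hypotheses} remains true with any $r\ge R$ in place of $R$. As $h'(\kappa y)\le\kappa h'(y)$ for $0<\kappa\le1$, we obtain
\begin{equation}\label{eq:j-monotone}
\partial_{\kappa}j(r,\kappa)=\int_{r}^{\infty}vh'(\kappa v)\,d\mu\le0
\quad\mbox{for $r\ge R$ and $0<\kappa\le1$}.
\end{equation}
In particular $j(R,k)\le J(R)$, so it suffices to prove $J(R)\le0$.

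\medskip\noindent
{\bf Step 2.}~We claim that, for $r\ge R$,
\begin{equation}\label{eq:implication}
w(r)\le1\ \mbox{ and }\ J(r)>0\quad\Longrightarrow\quad w'(r)<0 .
\end{equation}
Let $w(r)\le1$. We have $h(\kappa y)\le\kappa^{2}h(y)$ for $0<\kappa\le1$, and $\int_{r}^{\infty}h(v)\,d\mu=-P_{v}(r)$ by \eqref{eq:pohozaev}. Using also \eqref{eq:P-theta} and the monotonicity of $F(y)/y^{2}$, we find that, at the point $r$,
\[
J\le P_{u}-w^{2}P_{v}\le\frac12 r^{d-2}u^{2}\big\{(\theta_{u}-a)^{2}-(\theta_{v}-a)^{2}\big\}.
\]
Moreover, $\theta_{u}(r)\ge\theta_{u}(R)\ge a$. Thus $J(r)>0$ implies $\theta_{u}(r)>\theta_{v}(r)$. Since $rw'/w=\theta_{v}-\theta_{u}$, the claim follows.

\medskip\noindent
{\bf Step 3.}~Suppose that $J(R)>0$. The inequalities
\begin{equation}\label{eq:trapped}
w\le1,\qquad J\ge J(R)
\end{equation}
hold at $R$. If they hold at some $r\ge R$, then $w'<0$ near $r$ by \eqref{eq:implication}, so they also hold slightly to the right of $r$ by \eqref{eq:J-prime} and \eqref{eq:j-monotone}. By continuity, \eqref{eq:trapped} holds on all of $[R,\infty)$. But $w\le1$ implies $J(r)\to\int_{0}^{\infty}h(u)\,d\mu=0$ as $r\to\infty$, which contradicts $J\ge J(R)>0$.
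\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Uniqueness}\label{sec:uniqueness}

By scaling, Theorem \ref{thm:main} reduces to the following statement about \eqref{eq:ode}, which is proved in Section \ref{subsec:proof}.

\begin{proposition}\label{prop:small-t}
There is $t_{*}>0$, depending only on $d$ and $p$, with the following property. If $s>0$, $0<t<t_{*}$, and $u,v$ are positive radial solutions of \eqref{eq:ode} with $u(0)\ge v(0)=1$, then $u=v$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Let $\Phi$ and $\Psi$ be positive radial solutions of \eqref{eq:main} with $\Phi(0)\ge\Psi(0)$, and write $\Psi(0)=m^{a}$. Then $u:=T_{1/m}\Phi$ and $v:=T_{1/m}\Psi$ solve \eqref{eq:ode} with $(s,t)=(m^{-2}\omega,m^{-\gamma})$, and $u(0)\ge v(0)=1$. Applying \eqref{eq:pohozaev} to $v$ gives $s<t$, that is, $\omega<m^{2-\gamma}$. Hence $t<\omega^{-\gamma/(2-\gamma)}$. If $\omega>\omega_{*}:=t_{*}^{-(2-\gamma)/\gamma}$, then Proposition \ref{prop:small-t} yields $\Phi=\Psi$. The assertion on ground states follows from Proposition \ref{prop:known}.
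\end{proof}

\subsection{Basic estimates}

For $R>0$ and a positive function $v\in L^{p+1}(d\mu)$, put
\[
\delta_{R}(v):=\int_{R}^{\infty}v^{p+1}d\mu\Big/\int_{0}^{\infty}v^{p+1}d\mu .
\]
As $R\to\infty$, we have $\delta_{R}(W)\to0$ and $\theta_{W}(R)\to2a$. By \eqref{eq:exponents}, we can therefore fix $R$, depending only on $d$ and $p$, such that
\begin{equation}\label{eq:choice}
\theta_{W}(R)>\frac{d}{p+1},\qquad
\big\{2-(p+1)\delta_{R}(W)\big\}\big\{\theta_{W}(R)-a\big\}>\gamma .
\end{equation}
Since $\frac{d}{p+1}>a$, this choice also gives
\begin{equation}\label{eq:choice2}
a<\theta_{W}(R)<2a,\qquad (p+1)\delta_{R}(W)<2 .
\end{equation}

\begin{lemma}\label{lem:limit}
Let $v_{n}$ be positive radial solutions of \eqref{eq:ode} with parameters $s_{n},t_{n}>0$. Assume $v_{n}(0)=1$ and $t_{n}\to0$. Then $v_{n}\to W$ in $C^{1}_{\rm loc}([0,\infty))$, and
\[
\int_{0}^{\infty}v_{n}^{2}\,d\mu\to\infty,\qquad \delta_{R}(v_{n})\to\delta_{R}(W).
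\]
\end{lemma}

\begin{proof}[Proof of Lemma \ref{lem:limit}]
By Lemma \ref{lem:pohozaev}, $v_{n}\le1$ and $s_{n}<t_{n}$. Hence Lemma \ref{lem:lipschitz} gives the convergence to $W$. The first limit follows from Fatou's lemma and \eqref{eq:W}. For the second, take $\sigma_{0}$ with $\frac{d}{p+1}<\sigma_{0}<\theta_{W}(R)$. For large $n$ we have $\theta_{v_{n}}(R)>\sigma_{0}$, so that $v_{n}(r)\le\min\{1,(R/r)^{\sigma_{0}}\}$ by \eqref{eq:decay}. This bound belongs to $L^{p+1}(d\mu)$, and dominated convergence applies.
\end{proof}

\subsection{Proof of Proposition \ref{prop:small-t}}\label{subsec:proof}

\begin{proof}[Proof of Proposition \ref{prop:small-t}]
Suppose the proposition is false. Then there are positive parameters $(s_{n},t_{n})$ with $1\ge t_{n}\to0$, and corresponding solutions $u_{n}\ne v_{n}$ with $u_{n}(0)\ge v_{n}(0)=1$. We drop the index $n$. Limits are taken as $n\to\infty$, and inequalities are asserted for large $n$.

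We have $s<t$ by \eqref{eq:pohozaev}, and $u(0)\neq1$ by Lemma \ref{lem:lipschitz}. Thus we may write
\[
u=T_{\lambda}U,\qquad \lambda>1,\qquad U(0)=1,
\]
where $U$ solves \eqref{eq:ode} with parameters $(\lambda^{-2}s,\lambda^{-\gamma}t)$. Nothing more is assumed about $\lambda$; it may tend to $1$ or to $\infty$. Lemma \ref{lem:limit} applies to both $U$ and $v$, so that
\begin{equation}\label{eq:limits}
\sigma:=\theta_{U}(R)\to\theta_{W}(R),\qquad
\delta:=\delta_{R}(v)\to\delta_{R}(W),\qquad
B:=\int_{0}^{\infty}v^{2}d\mu\to\infty .
\end{equation}
Put $A:=\int_{0}^{\infty}v^{p+1}d\mu$. The identity in \eqref{eq:pohozaev} for $v$ reads $bA=sB$.

\medskip\noindent
{\bf Step 1.}~We check the hypotheses of Proposition \ref{prop:comparison}. Since $1-\lambda^{-\gamma}\le1-\lambda^{-2}\le2\log\lambda$, Lemma \ref{lem:lipschitz} gives $|U-v|\le4C_{R}\,t\log\lambda$ on $[0,R]$. Both $U$ and $v$ are at least $W(R)/2$ there. Hence $|\log(U/v)|\le\varepsilon\log\lambda$ with $\varepsilon:=8C_{R}t/W(R)\to0$, that is,
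\begin{equation}\label{eq:U-v}
\lambda^{-\varepsilon}v\le U\le\lambda^{\varepsilon}v\quad\mbox{on $[0,R]$}.
\end{equation}
By \eqref{eq:choice2} and \eqref{eq:limits}, $a+\varepsilon<\sigma<2a$. We set
\[
k:=\lambda^{-(\sigma-a-\varepsilon)}\in(0,1).
\]
Note that $\theta_{u}(R/\lambda)=\sigma$ and $u(R/\lambda)=\lambda^{a}U(R)\le\lambda^{a+\varepsilon}v(R)$. Therefore \eqref{eq:decay} with $r_{0}=R/\lambda$ gives
\begin{equation}\label{eq:u-bound}
u(r)\le k\,v(R)\Big(\frac{R}{r}\Big)^{\sigma}\quad\mbox{for $r\ge R/\lambda$}.
\end{equation}
In particular, $u(R)\le kv(R)$. Next, $\theta_{u}(R)\ge\theta_{u}(R/\lambda)=\sigma>a$. Finally,
\[
\frac{1}{sB}\int_{R}^{\infty}vh'(v)\,d\mu
=(p+1)\delta-2+\frac{2}{B}\int_{0}^{R}v^{2}d\mu
\ \to\ (p+1)\delta_{R}(W)-2<0 .
\]
Thus \eqref{eq:hypotheses} holds. Dividing \eqref{eq:comparison} by $bA=sB$, we obtain
\begin{equation}\label{eq:key}
\frac1A\Big\{\int_{0}^{R}u^{p+1}d\mu+k^{p+1}\int_{R}^{\infty}v^{p+1}d\mu\Big\}
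\le
\frac1B\Big\{\int_{0}^{R}u^{2}d\mu+k^{2}\int_{R}^{\infty}v^{2}d\mu\Big\}.
\end{equation}

\medskip\noindent
{\bf Step 2.}~We estimate the two sides of \eqref{eq:key}. By \eqref{eq:scaling} and \eqref{eq:U-v},
\[
\int_{0}^{R}u^{p+1}d\mu\ge\int_{0}^{R/\lambda}u^{p+1}d\mu
=\lambda^{-\gamma}\int_{0}^{R}U^{p+1}d\mu
\ge\lambda^{-\gamma-(p+1)\varepsilon}(1-\delta)A .
\]
For $x,y\in(0,1]$, the weighted arithmetic--geometric mean inequality gives $(1-\delta)x+\delta y\ge x^{1-\delta}y^{\delta}\ge xy^{\delta}$. Hence the left-hand side of \eqref{eq:key} is at least
\begin{equation}\label{eq:lower}
(1-\delta)\lambda^{-\gamma-(p+1)\varepsilon}+\delta k^{p+1}
\ge\lambda^{-\gamma-(p+1)\varepsilon}\,k^{(p+1)\delta}.
\end{equation}

For the right-hand side, we split the first integral at $R/\lambda$. By \eqref{eq:scaling}, \eqref{eq:U-v} and $\sigma-a<a\le1$,
\[
\int_{0}^{R/\lambda}u^{2}d\mu\le\lambda^{-2+2\varepsilon}\int_{0}^{R}v^{2}d\mu\le k^{2}\int_{0}^{R}v^{2}d\mu .
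\]
By \eqref{eq:u-bound}, $v(R)\le1$ and $2\sigma<4a\le d$,
\[
\int_{R/\lambda}^{R}u^{2}d\mu\le k^{2}\int_{R/\lambda}^{R}\Big(\frac{R}{r}\Big)^{d}r^{d-1}dr=k^{2}R^{d}\log\lambda .
\]
Hence the right-hand side of \eqref{eq:key} is at most
\begin{equation}\label{eq:upper}
k^{2}\Big(1+\frac{R^{d}}{B}\log\lambda\Big)\le k^{2}\lambda^{R^{d}/B}.
\end{equation}

\medskip\noindent
{\bf Step 3.}~We insert \eqref{eq:lower} and \eqref{eq:upper} into \eqref{eq:key}, take logarithms, and divide by $\log\lambda>0$. The result is
\[
\big\{2-(p+1)\delta\big\}(\sigma-a-\varepsilon)\le\gamma+(p+1)\varepsilon+\frac{R^{d}}{B}.
\]
By \eqref{eq:limits} and $\varepsilon\to0$, passing to the limit gives
\[
\big\{2-(p+1)\delta_{R}(W)\big\}\big\{\theta_{W}(R)-a\big\}\le\gamma ,
\]
which contradicts \eqref{eq:choice}.
\end{proof}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\end{document}
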